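\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Pb}{\operatorname{Pb}}
\newcommand{\pb}{\operatorname{pb}}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
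\title{Poisson bracket invariants are not homogeneous and are not determined by flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganor proved that the Poisson bracket invariant of a compact set $X$ and a class $\alpha\in H^1(X;\Z)$ satisfies $\Pb_X(k\alpha)\le k\Pb_X(\alpha)$. We show that equality always holds on surfaces, and that it fails in every symplectic manifold of higher dimension. In a torus the sequence $\Pb_X(k\alpha)$ can be a positive constant. We also give a negative answer to the question behind Ganor's inequality, whether the invariants $\bp_L$ and $\df_L$ of Entov, Ganor and Membrez coincide. We find a Lagrangian torus in an open $4$-manifold for which, on every nonzero integral class, $\df_L$ is infinite and $\bp_L$ is finite.
\end{abstract}

\tableofcontents

\section{Introduction}
The invariants $\pb_3$ and $\pb_4$ of Buhovsky, Entov and Polterovich \cite{BEP} measure how nearly two functions can Poisson commute when their values on three or four compact sets are constrained. A one-sided version, $\pb_4^+$, was introduced in \cite{EP}. In \cite{Ga} Ganor showed that these numbers are determined by the union $X$ of the sets and by one class in $H^1(X;\Z)=[X,S^1]$. Let us recall his invariant.

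Let $\D\subset\C$ be the closed unit disc, and let $\Omega$ be its Euclidean area form, rescaled to have total area $1$. For a symplectic manifold $(M^{2n},\omega)$ and a smooth map $\phi\colon M\to\D$, define the function $\{\phi\}$ by
\[
n\,\phi^*\Omega\wedge\omega^{n-1}=\{\phi\}\,\omega^n .
\]
This is the Poisson bracket of the two components of $\phi$, taken in linear Darboux coordinates for $\Omega$. All ambient manifolds are connected and without boundary.

\begin{defn}
Let $X\subset M$ be a nonempty compact set and let $\alpha\in H^1(X;\Z)$. A smooth compactly supported map $\phi\colon M\to\D$ is \textbf{admissible} for $(X,\alpha)$ if $|\phi|=1$ near $X$ and $[\phi|_X]=\alpha$. Put
\[
\Pb_X(\alpha):=\inf_\phi\,\max_M|\{\phi\}|,\qquad \Pb^+_X(\alpha):=\inf_\phi\,\max_M\,\{\phi\},
\]
where $\phi$ runs over the admissible maps.
\end{defn}

The opposite sign convention for the bracket replaces $\alpha$ by $-\alpha$, which affects none of our theorems. By \cite[Theorem 3, Remarks 1.4 and 1.5]{Ga}, $\Pb_X(\alpha)$ and $\Pb_X^+(\alpha)$ equal $\pb_4$ and $\pb_4^+$ of any decomposition of $X$ into four sets which represents $\alpha$. Ganor's application of this description \cite[Theorem 4]{Ga} is the inequality
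\begin{equation}\label{eq:subhom}
\Pb_X(k\alpha)\le k\cdot\Pb_X(\alpha),\qquad k\ge1,
\end{equation}
which holds for $\Pb^+$ as well. He leaves open whether it can be strict. Our first result is an exact computation which shows that the left hand side need not grow at all.

\begin{mainthm}\label{thm:torus}
Let $n\ge2$. For every small enough $r>0$ there exist a compact subset $X$ of the standard symplectic torus $\T^{2n}$ and classes $\beta,\gamma\in H^1(X;\Z)$ such that for all $p,q\in\Z$,
\[
\Pb_X(p\beta+q\gamma)=2\Pb^+_X(p\beta+q\gamma)=
\begin{cases}2/r & \text{if } pq\ne0,\\ 0&\text{if } pq=0.\end{cases}
\]
In particular, $\alpha=\beta+\gamma$ satisfies $\Pb_X(k\alpha)=\Pb_X(\alpha)>0$ for all $k\neq0$.
\end{mainthm}

\begin{rem}
Thus $\Pb_X$ is not subadditive either. Moreover, the class $\beta$ extends to $\T^{2n}$, so $\Pb_X(\alpha)$ is not determined by the image of $\alpha$ in $H^2(M,X;\Z)$.
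\end{rem}

The example can be placed in a Darboux chart, and this decides in which manifolds \eqref{eq:subhom} is always an equality.

\begin{mainthm}\label{thm:dichotomy}
Let $M$ be a symplectic manifold.
\begin{enumerate}
\item If $\dim M=2$, then $\Pb_X(k\alpha)=k\cdot\Pb_X(\alpha)$ for all $X$, $\alpha$ and $k\ge1$.
\item If $\dim M\ge4$, then for every $N$ there exist $X\subset M$ and $\alpha\in H^1(X;\Z)$ with
\[
\Pb_X(\alpha)=\Pb_X(2\alpha)=\dots=\Pb_X(N\alpha)>0 .
\]
\end{enumerate}
Both statements also hold for $\Pb^+$.
\end{mainthm}

Special cases of the first part were known: for a simple closed curve the invariants were computed by Samvelyan \cite{Sa} and in \cite{EGM}.

The motivation for \eqref{eq:subhom} came from two invariants of a Lagrangian torus $L\subset M$, defined by Entov, Ganor and Membrez \cite{EGM}. The first is $\bp_L(\alpha)$, which in the present language is $1/\Pb_L^+(\alpha)$. The second, $\df_L(\alpha)$, is the supremum of all $T$ for which there is a Lagrangian isotopy $\{L_t\}_{0\le t\le T}$ of $L$ whose flux at time $t$ is $-t\alpha$. They proved that $\bp_L\le\df_L$, and found equality whenever they computed both sides. The question of whether equality always holds is stated in the introduction of \cite{Ga}. Since $1/\df_L$ is homogeneous, Theorem~\ref{thm:torus} suggests a weaker possibility, namely that $\df_L(\alpha)=\sup_k k\cdot\bp_L(k\alpha)$. Both equalities are false.

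\begin{mainthm}\label{thm:lagrangian}
There exist an open symplectic $4$-manifold $M$ and a Lagrangian torus $L\subset M$ such that for every nonzero $\alpha\in H^1(L;\Z)$,
\[
\df_L(\alpha)=\infty\qquad\text{and}\qquad \sup_{k\ge1}\ k\cdot\bp_L(k\alpha)<\infty .
\]
\end{mainthm}

Here $M$ is the smooth part of a flat orbifold $\T^4/\Z_4$, and $L$ is a flat torus. We deduce the theorem from a statement about three Lagrangian tori in a closed manifold. Write $\T^4=\T^2_x\times\T^2_y$, with $\T^2=\R^2/\Z^2$ and $\omega=dy_1\wedge dx_1+dy_2\wedge dx_2$. Identify $v\in\Z^2$ with the class $[v\cdot dx]$ on each fiber $\T^2\times\{Q\}$.

\begin{mainthm}\label{thm:three}
Let $X\subset\T^4$ be the union of the fibers over three distinct points $Q_1,Q_2,Q_3$. Suppose that the restrictions $v_1,v_2,v_3\in\Z^2$ of $\alpha\in H^1(X;\Z)$ to these fibers do not lie on an affine line. Then there exists $c>0$ such that $\Pb_X^+(k\alpha)\ge ck$ for all $k\ge1$.
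\end{mainthm}

For almost every choice of the $Q_i$, the points $Q_i-tv_i$ never collide. The Lagrangian $X$ then has an isotopy with flux $-t\alpha$ which is defined for all times.

\begin{rem}
Lower bounds for these invariants are often obtained by showing that the forms $\omega-t\phi^*\Omega$ would give negative area to some holomorphic curve. This idea is from \cite{BEP}, see also \cite{EP,EGM}. We use the same forms, together with one almost complex structure tamed by all of them, which exists by \cite{MNW}. In Theorem~\ref{thm:torus} the areas of our curves do not depend on $t$. Instead, the fundamental group of a twice punctured disc forces $\phi$ to map one of the curves \emph{onto} $\D$, although with degree zero. In Theorem~\ref{thm:three} a holomorphic foliation orders the tori linearly, while their motion orders them cyclically. Projecting Lagrangian tori along a neck-stretched foliation, and inflating along its leaves, are techniques that we take from \cite{DGI,HK}; see also \cite{CD}.
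\end{rem}

\begin{rem}
We do not decide whether $\bp_L=\df_L$ for connected Lagrangians in closed manifolds, or in dimensions above four. The sets in Theorem~\ref{thm:torus} are not Lagrangian, and we do not decide whether $1/\bp_L$ is always homogeneous.
\end{rem}

\section{Cotamed almost complex structures}
Let $\phi\colon M\to\D$ be smooth and put $\sigma=\phi^*\Omega$. Since $\sigma\wedge\sigma=0$,
\begin{equation}\label{eq:volume}
(\omega-t\sigma)^n=(1-t\{\phi\})\,\omega^n .
\end{equation}

\begin{lem}\label{lem:cotamed}
Let $I\subset\R$ be a compact interval containing $0$, such that $t\{\phi\}<1$ for all $t\in I$. Let $J_0$ be an $\omega$-tame almost complex structure, and let $U$ be an open neighborhood of $\supp\sigma$. Then there is an almost complex structure $J$, equal to $J_0$ outside $U$, which is tamed by $\omega-t\sigma$ for all $t\in I$.
\end{lem}
\begin{proof}
By \eqref{eq:volume} all these forms are symplectic. If a segment of $2$-forms on a vector space consists of symplectic forms, then the complex structures tamed by both of its endpoints form a nonempty contractible open set \cite[Propositions 1.1 and 1.2]{MNW}. As in the proof of \cite[Theorem 1.4]{MNW}, such structures can therefore be chosen smoothly over $M$, extending a given choice near the closed set $M\setminus U$. There we take $J_0$. Tameness for intermediate $t$ follows by convexity.
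\end{proof}

The lemma involves only $\sigma$, so it also applies when $\phi$ is defined on an open subset and $\sigma$ extends by zero. We will use the following consequence. Let $u$ be a $J$-holomorphic curve, and orient its domain by the complex structure. Then, pointwise,
\begin{equation}\label{eq:pointwise}
T\,(u^*\sigma)_+\le u^*\omega\quad\text{if } I=[0,T],\qquad
T\,|u^*\sigma|\le u^*\omega\quad\text{if } I=[-T,T].
\end{equation}

We will also use the classical \emph{monotonicity inequality}: a nonconstant proper holomorphic curve through the center of a Euclidean ball of radius $R$ has area at least $\pi R^2$.

\section{The invariant $\Pb_X(\alpha)$}
\subsection{Definitions and Setup}\label{sec:setup}
Write $S^1=\R/\Z$ and $\e(t)=e^{2\pi it}$. Consider
\[
Z=S^1_x\times\R_y\times\C^{n-1}_z,\qquad \omega=dy\wedge dx+\omega_{\mathrm{std}},\qquad \mu=\pi|z|^2 .
\]
Fix $0<r<a$. Let $A=S^1\times[0,r]$, an annulus of area $r$, and set
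\begin{gather*}
W=A\times\{a\le\mu\le2a\},\qquad W'=S^1\times[-r,3r]\times\{\mu\le3a\},\\
X=W'\setminus\Int W .
\end{gather*}
Choose a smooth function $g(\mu)$ equal to $1$ for $\mu\le4a/3$ and to $0$ for $\mu\ge5a/3$. Choose a smooth function $\chi(y)$ equal to $1$ for $y\le3r/2$ and to $0$ for $y\ge2r$. Define
\[
G=\begin{cases}0& \text{if } y<r/2,\\ \chi(y)g(\mu)&\text{if } y\ge r/2.\end{cases}
\]
As a map to $\R/\Z$, $G$ is smooth away from $\{y=r/2,\ 4a/3\le\mu\le5a/3\}$, which is a compact subset of $\Int W$. We let $\beta,\gamma\in H^1(X;\Z)$ be the classes of $x$ and of $G$. For fixed $p,q\in\Z$, the class $p\beta+q\gamma$ is represented by
\[
E:=\e(px+qG).
\]
Note that $E=\e(px)$ outside a compact subset of $\Int W'$.

\subsection{The upper bound}
\begin{prop}\label{prop:upper}
Let $0<T<r/2$. There is a smooth map $\phi\colon Z\to\D$, equal to $E$ outside a compact subset of $\Int W$, with $|\{\phi\}|\le1/T$. For $0<T<r$ there is such a map with $\{\phi\}\le1/T$. If $pq=0$, there is such a map with $\{\phi\}\equiv0$.
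\end{prop}
\begin{proof}
All our maps depend on $z$ only through $\mu$. The bracket of such a map is its Jacobian in the variables $(y,x)$, with $\mu$ held fixed.

If $q=0$, take $\phi=E$. If $p=0$, multiply $E$ by a cut-off function of $(y,\mu)$ which vanishes near the singular set of $G$. The result does not depend on $x$, so its bracket vanishes. We turn to the general case.

\medskip\noindent\textbf{Step 1:} We construct a smooth map $\Lambda\colon S^1\times[0,1]\to\D$ with
\[
\Lambda(x,0)=\e(px),\qquad \Lambda(x,1)=\e((p-1)x),\qquad \int|\Lambda^*\Omega|=1 .
\]
Let $b\colon S^1\to S^1$ be a smooth nondecreasing map of degree one, which is $0$ outside a compact subset of $(0,\frac12)$. Consider
\[
(x,u)\longmapsto\big((1-u)\,\e(b(x))+u\big)\cdot\e\big((p-1)\,b(x-\tfrac12)\big).
\]
For $x\in[0,\frac12]$ the second factor is $1$, and the map sweeps $\D$ once, by the circles tangent to $\partial\D$ at $1$. For $x\in[\frac12,1]$ the map does not depend on $u$. At $u=0$ and $u=1$ we get loops in $\partial\D$ of degrees $p$ and $p-1$. To obtain $\Lambda$, add homotopies inside $\partial\D$ at both ends and reparametrize $u$.

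\medskip\noindent\textbf{Step 2:} We construct maps $F_\mu\colon A\to\D$, for $a\le\mu\le2a$, which remove one turn from the loop $\e(px)$ and then restore it at another place.

Let $\kappa\colon[0,r]\to[0,1]$ be smooth, equal to $0$ near the endpoints and to $1$ near $r/2$, and monotone on each half of the interval. Let $v\colon[a,2a]\to[0,1]$ be smooth, equal to $0$ near the endpoints and to $1$ near $[4a/3,5a/3]$. With $t=q\,g(\mu)$, put
\[
F_\mu(x,y)=\begin{cases}
\Lambda\big(x,\,v(\mu)\kappa(y)\big)&\text{if } y\le r/2,\\
\e(-(p-1)t)\,\Lambda\big(x+t,\,v(\mu)\kappa(y)\big)&\text{if } y\ge r/2 .
\end{cases}
\]
Where $v=1$, both formulas give $\e((p-1)x)$ near $y=r/2$. For $\mu\notin[4a/3,5a/3]$ the number $t$ is an integer, and the two formulas are identical. Hence $F$ is smooth in $(x,y,\mu)$. It equals $\e(px+t)$ near $y=r$. It equals $\e(px)$ near $y=0$ and near $\mu=a,2a$. Thus $F=E$ near $\partial W$.

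Write $F_\mu^*\Omega=j_\mu\,dy\wedge dx$. Step 1 gives $\int_A|j_\mu|\le2$. Stokes' theorem gives $\int_Aj_\mu=0$, and so $\int_A(j_\mu)_+\le1$.

\medskip\noindent\textbf{Step 3:} We spread the Jacobian over $A$.

Choose a smooth function $h_\mu(x,y)$, compactly supported in the interior of $A\times[a,2a]$, such that $\int_Ah_\mu<r$ for all $\mu$, and such that $h_\mu\ge T|j_\mu|$ in the first case of the proposition and $h_\mu\ge T(j_\mu)_+$ in the second. This is possible by Step 2 and the assumption on $T$. Choose a smooth $\eta\colon A\to[0,1]$, compactly supported in the interior, with $\int_A\eta>\max_\mu\int_Ah_\mu$. Then
\[
\rho_\mu:=1+h_\mu-\frac{\int_Ah_\mu}{\int_A\eta}\,\eta
\]
satisfies $\rho_\mu>h_\mu\ge0$ and $\int_A\rho_\mu=r$, and equals $1$ near the boundary of $A\times[a,2a]$. Moser's argument with a parameter gives a smooth family of diffeomorphisms $\psi_\mu$ of $A$ with $\psi_\mu^*(\rho_\mu\,dy\wedge dx)=dy\wedge dx$. They are the identity near $\partial A$, and everywhere when $\mu$ is near $a$ or $2a$.

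Let $\phi=F_\mu\circ\psi_\mu$ on $W$ and $\phi=E$ elsewhere. On $W$ we have $\{\phi\}=(j_\mu/\rho_\mu)\circ\psi_\mu$, which obeys the required bound. Outside $W$ the bracket vanishes.
\end{proof}

\subsection{The lower bound}
We begin with a topological lemma. Let $C=S^1\times[0,1]$, and let $\ell$ be the arc $\{0\}\times[0,1]$. Let $f\colon(C,\partial C)\to(\D,\partial\D)$ be a continuous map which has degree $p\ne0$ on both $S^1\times\{0\}$ and $S^1\times\{1\}$. Suppose that $f$ omits a point $w\in\Int\D$, and let $R_w\colon\D\setminus\{w\}\to\partial\D$ be the radial retraction from $w$. Define the \textbf{twist} $\tw(f)\in\R$ to be the change of the argument of $R_w\circ f$ along $\ell$, divided by $2\pi$.

\begin{lem}\label{lem:twist}
The twist does not depend on $w$. It is a $C^0$-continuous function on the space of maps as above which omit some point of $\Int\D$.
\end{lem}
\begin{proof}
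Suppose that $f$ omits two points $w\ne w'$. The fundamental group of $\D\setminus\{w,w'\}$, based at $f(0,0)$, is free of rank two. The class $c$ of $\partial\D$ belongs to a free basis. Close up the path $f|_\ell$ by an arc in $\partial\D$, and let $h$ be the class of the resulting loop. The map $f$ shows that $hc^ph^{-1}=c^p$. Since $p\neq0$, this forces $h$ to be a power of $c$. So $f|_\ell$ is homotopic in $\D\setminus\{w,w'\}$, with fixed endpoints, to a path in $\partial\D$. Both retractions fix this path, and so they give the same twist.

A point omitted by $f$ is omitted by all nearby maps, and continuity follows.
\end{proof}

\begin{prop}\label{prop:lower}
Let $pq\ne0$. Let $\phi$ be a smooth map from a neighborhood of $W'$ to $\D$, with $|\phi|=1$ near $X$ and $[\phi|_X]=p\beta+q\gamma$. Then
\[
\max_W\,\{\phi\}\ge\frac1r\qquad\text{and}\qquad\max_W|\{\phi\}|\ge\frac2r .
\]
\end{prop}
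\begin{proof}
Let $T>0$. We show that $T\max_W\{\phi\}<1$ implies $T\le r$, and that $T\max_W|\{\phi\}|<1$ implies $2T\le r$. Put $I=[0,T]$ in the first case and $I=[-T,T]$ in the second. Fix $\delta>0$ with $4\delta<r$ and $r+4\delta<a-\delta$.

\medskip\noindent\textbf{Step 1:} We move the problem to a closed manifold.

Near $X$ we can write $\phi=E\cdot\e(\theta)$, with $\theta$ smooth and real valued. Multiply $\theta$ by a cut-off function which is $1$ near $W$. This leaves $\phi|_W$ unchanged and keeps $|\phi|=1$ outside $W$. It allows us to assume that $\phi$ is defined on $Z$, and equals $E$ outside
\[
\{-\delta<y<r+\delta,\ \ a-\delta<\mu<2a+\delta\}.
\]
Collapse each boundary circle of $S^1\times[-2\delta,r+2\delta]$ to a point. This gives a symplectic sphere $S$ of area $r+4\delta$, with poles $o_-$ and $o_+$ at $y=-2\delta$ and $y=r+2\delta$. Let $B$ be a quotient of $\C^{n-1}$ by a lattice, large enough to contain the ball $\{\mu\le3a\}$ and a disjoint translate of it. Denote their centers by $b_1$ and $b_0$ respectively. Let $U_i$ be the open ball about $b_i$ of radius $\sqrt{(a-\delta)/\pi}$. Extend $g$ from $\{\mu\le 3a\}$ to $B$ by zero, so that $g(b_0)=0$ and $g(b_1)=1$.

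Extending by $\e(px)$, we regard $\phi$ as a map on $(S\setminus\{o_\pm\})\times B$. It satisfies
\begin{equation}\label{eq:standard}
\begin{aligned}
\phi&=\e(px) &&\text{on }\{y\le-\delta\}\text{ and over }U_0\cup U_1,\\
\phi&=\e(px+qg) &&\text{on }\{y\ge r+\delta\}.
\end{aligned}
\end{equation}
The form $\sigma=\phi^*\Omega$ is supported in $\Int W$, and extends by zero to $S\times B$. Let $J_0$ be a product complex structure, standard on $B$. Let $J$ be given by Lemma~\ref{lem:cotamed} with $U=\Int W$.

\medskip\noindent\textbf{Step 2:} We join $S\times\{b_0\}$ to $S\times\{b_1\}$ by a path of $J$-holomorphic spheres.

Let $\mathcal M$ be the moduli space of $J$-holomorphic spheres in the class $[S\times\mathrm{pt}]$, with one marked point. This class generates $\pi_2(S\times B)$. Hence all these spheres are simple, and $\mathcal M$ is compact by Gromov compactness. A sphere which misses $\Int W$ is $J_0$-holomorphic, so it has the form $S\times\{b\}$ and is regular. A small perturbation of $J$ in $\Int W$ makes the other spheres regular and preserves the taming conditions. Then $\mathcal M$ is a closed manifold of dimension $2n$; see \cite[Chapters 3 and 5]{MS}.

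The only such sphere meeting $S\times\{b_i\}$ is $S\times\{b_i\}$ itself. Indeed, over $U_i$ the projection of a sphere to $B$ is a proper holomorphic curve. If a component of it through $b_i$ were nonconstant, monotonicity would give it area at least $a-\delta>r+4\delta$, which is too large. So this component is constant, and then its domain is the whole sphere.

Consequently $(o_-,b_i)$ has exactly one preimage under the evaluation map $\mathcal M\to S\times B$. It is a regular value, since $J=J_0$ near $S\times\{b_i\}$. On the component of $\mathcal M$ which contains the preimage of $(o_-,b_0)$, the evaluation map has degree one mod $2$, so it is onto. This component therefore contains the preimage of $(o_-,b_1)$. We obtain a continuous path of $J$-holomorphic spheres $u_s$, $0\le s\le1$, from $S\times\{b_0\}$ to $S\times\{b_1\}$.

\medskip\noindent\textbf{Step 3:} We show that $\phi$ maps one of these spheres onto $\D$.

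The complex hypersurfaces $\{o_\pm\}\times B$ lie in the region where $J=J_0$, and contain no nonconstant holomorphic spheres. By positivity of intersections, $u_s$ meets each of them once, transversally. Parametrize $u_s\colon\CP^1\to S\times B$, continuously in $s$, so that it meets $\{o_-\}\times B$ at $0$ and $\{o_+\}\times B$ at $\infty$. For small $\eps$ and all $s$, it maps $\{|\zeta|\le\eps\}$ into $\{y\le-\delta\}$, and $\{|\zeta|\ge1/\eps\}$ into $\{y\ge r+\delta\}$. Put
\[
C=\{\eps\le|\zeta|\le1/\eps\},\qquad \ell=[\eps,1/\eps],\qquad f_s=\phi\circ u_s|_C .
\]
The map $x\circ u_s$ has degree one on the circles $|\zeta|=\mathrm{const}$. So by \eqref{eq:standard}, $f_s$ has degree $p$ on both boundary circles.

Suppose that every $f_s$ omits a point of $\Int\D$. By Lemma~\ref{lem:twist},
\[
m(s):=\tw(f_s)-p\int_\ell u_s^*dx-q\,g\big(\pr_B\,u_s(1/\eps)\big)
\]
is continuous in $s$. By \eqref{eq:standard} it is an integer. For $s=0$ and $s=1$ we have $f_s=\e(p\,x\circ u_s)$, and the first two terms cancel. Hence $m(0)=0$ and $m(1)=-q\neq0$, a contradiction.

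\medskip\noindent\textbf{Step 4:} Take $s$ such that the image of $f_s$ contains $\Int\D$. As a map of pairs $(C,\partial C)\to(\D,\partial\D)$, $f_s$ has degree $p-p=0$. So every regular value in $\Int\D$ has preimages of both signs, and by Sard's theorem
\[
\int_C(f_s^*\Omega)_+\ge1,\qquad\int_C|f_s^*\Omega|\ge2 .
\]
Now \eqref{eq:pointwise} gives $T\le r+4\delta$ in the first case, and $2T\le r+4\delta$ in the second. Let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}
\begin{proof}
Take $a$ so small that, for all $r<a$, a neighborhood of $W'$ embeds under the covering map $Z\to\T^{2n}$. The maps of Proposition~\ref{prop:upper} equal $\e(px)$ near $\partial W'$. They extend from $W'$ to $\T^{2n}$ by the same formula, and the extensions are admissible for $(X,p\beta+q\gamma)$. This gives the upper bounds. For $pq\neq 0$, Proposition~\ref{prop:lower} gives the matching lower bounds. For $pq=0$ it remains to note that both invariants are nonnegative, since $\{\phi\}$ vanishes near $X$ for every admissible $\phi$.
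\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}
\begin{proof}[Proof of the first part]
In view of \eqref{eq:subhom}, only the lower bound for the class $k\alpha$ is needed. Let $\phi$ be admissible for $(X,k\alpha)$ and put $c=\max|\{\phi\}|$. Maps from $X$ to the circle, and homotopies between them, extend to neighborhoods of $X$ \cite[Proposition 4.1]{Ga}. So there exist a compact subsurface $X'$, containing $X$ in its interior, and a smooth map $\psi\colon X'\to\partial\D$, such that $|\phi|=1$ on $X'$, $[\psi|_X]=\alpha$, and $\psi^k$ is homotopic to $\phi|_{X'}$. We extend $\psi$ over the closure $V$ of each of the finitely many components of $M\setminus X'$.

Let $d$ be the total degree of $\psi$ on $\partial V$. If $V$ is compact, put $V'=V$. Otherwise let $V'\subset V$ be a compact connected subsurface which contains a neighborhood in $V$ of $V\cap\supp\phi$. In this case define $\psi$ on $\overline{V\setminus V'}$ to be a compactly supported function with values in $[0,1]$, equal to $1$ near $V'$. Its bracket is zero. In both cases Stokes' theorem gives
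\begin{equation}\label{eq:degree}
kd=\int_{V'}\{\phi\}\,\omega,\qquad\text{hence}\qquad k|d|\le c\Area(V').
\end{equation}

Let $0<\eps<1$. If $d\neq0$, choose $|d|$ disjoint closed discs in $\Int V'$, each of area $(1-\eps)\Area(V')/|d|$. Map each of them diffeomorphically onto $\D$, with constant Jacobian of the same sign as $d$. Compose with a radial self-map of $\D$ which sends a thin collar to $\partial\D$ and has Jacobian in $[0,1+\eps]$. If $d=0$, choose no discs. The rest of $V'$ is a connected surface, and the prescribed boundary values have total degree zero. So $\psi$ extends smoothly over it, with values in $\partial\D$.

The resulting map is admissible for $(X,\alpha)$, and $|\{\psi\}|\le\frac{1+\eps}{1-\eps}\cdot\frac ck$ by \eqref{eq:degree}. Hence $k\Pb_X(\alpha)\le\Pb_X(k\alpha)$. For $\Pb^+$ take $c=\max\{\phi\}\ge0$. Then $kd\le c\Area(V')$, and the components with $d\le0$ have $\{\psi\}\le0$, so the same map works.
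\end{proof}

\begin{proof}[Proof of the second part]
By Darboux's theorem, $M$ contains a copy of $S^1\times[-2a,2a]\times\{\mu\le5a\}\subset Z$ for some $a>0$. Fix a function $\zeta(y,\mu)$ with values in $[0,1]$, compactly supported in the interior of this set, and equal to $1$ on $\{|y|\le a,\ \mu\le4a\}$. Let $c=\max|\partial_y(\zeta^2)|$. Choose $r<a/3$ with $Nc\le1/r$. Take $X$ and $\alpha=\beta+\gamma$ as in Section~\ref{sec:setup}.

Let $1\le k\le N$, and let $\phi$ be given by Proposition~\ref{prop:upper} with $p=q=k$. Then $\zeta\phi$, extended by zero, is admissible for $(X,k\alpha)$. On $W'$ it equals $\phi$. Outside $W'$ it equals $\zeta\,\e(kx)$, whose bracket $k\,\partial_y(\zeta^2)$ is at most $1/r$ in absolute value. Together with Proposition~\ref{prop:lower}, this gives $\Pb_X(k\alpha)=2/r$ and $\Pb_X^+(k\alpha)=1/r$.
\end{proof}

\section{The invariants $\bp_L$ and $\df_L$}
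\subsection{Setup}
We work in $T^*\T^2=\T^2_x\times\R^2_y$, with $\lambda=y\cdot dx$ and $\omega=d\lambda$. Let $P_1,\dots,P_m\in\R^2$ be distinct points and let $v_1,\dots,v_m\in\Z^2$. Put
\[
L_i=\T^2\times\{P_i\},\qquad P_i(t)=P_i-tv_i .
\]

\begin{defn}
For $T>0$ we write $i\prec_Tj$ if $P_i$ passes directly below $P_j$ by time $T$, that is, if $P_j(t)-P_i(t)=(0,d)$ for some $t\in[0,T]$ and $d>0$. A \textbf{cycle} is a chain $i_1\prec_Ti_2\prec_T\dots\prec_Ti_1$.
\end{defn}

The main ingredient is the following proposition, which we prove in Section~\ref{sec:order}.

\begin{prop}\label{prop:order}
Let $\phi\colon T^*\T^2\to\D$ be smooth and compactly supported, with $|\phi|=1$ near $L_i$ and $[\phi|_{L_i}]=v_i$ for all $i$. If $T\max\{\phi\}<1$, then $\prec_T$ has no cycles.
\end{prop}

Cycles are easy to produce. They correspond to the familiar picture of three sticks, each lying on top of the next.

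\begin{lem}\label{lem:cycle}
Suppose that $v_1,v_2,v_3$ do not lie on an affine line, and have distinct first coordinates. Then any three points of $\T^2$ have lifts $P_1,P_2,P_3\in\R^2$ for which $\prec_T$ has a cycle, for some $T>0$.
\end{lem}
\begin{proof}
Take indices mod $3$ and put $w_i=v_{i+1}-v_i$. The equations
\[
P_{i+1}-P_i=t_iw_i+(0,d_i)
\]
define $t_i$ and $d_i$ as linear functions of $(P_1,P_2,P_3)\in\R^6$, and $P_{i+1}(t_i)-P_i(t_i)=(0,d_i)$. So there is a cycle whenever all the $t_i$ are positive and all the $d_i$ are nonzero of the same sign. These conditions define an open cone in $\R^6$.

The cone is nonempty. Indeed, the triples $(t_1,t_2,t_3)$ for which $\sum t_iw_i$ has vanishing first coordinate form a plane containing $(1,1,1)$. Choose in this plane a positive triple which is not proportional to $(1,1,1)$. Up to scale, the only linear relation among the $w_i$ is $\sum w_i=0$. Hence $\sum t_iw_i=(0,-3d)$ with $d\ne0$, and the equations above can be solved for the $P_i$ with $d_1=d_2=d_3=d$.

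A nonempty open cone contains arbitrarily large balls, so it meets every coset of $\Z^6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}
\begin{proof}
A matrix $H\in SL(2,\Z)$ acts by the symplectomorphism $(x,y)\mapsto((H^{\top})^{-1}x,Hy)$, which sends a class $v$ to $Hv$. We may therefore assume that the $v_i$ have distinct first coordinates. Lemma~\ref{lem:cycle} gives lifts $P_i$ of the points $Q_i$, and $T>0$, such that $\prec_T$ has a cycle. With the velocities $kv_i$ in place of $v_i$, the relation $\prec_{T/k}$ has a cycle.

Let $\phi$ be admissible for $(X,k\alpha)$, and suppose that $\max\{\phi\}<k/T$. The lift $\tilde\phi$ of $\phi$ to $T^*\T^2$ has bounded derivative. Let $\chi(y)$ be a compactly supported function with values in $[0,1]$, equal to $1$ near $P_1,P_2,P_3$. Then
\[
\{\chi\tilde\phi\}=\chi^2\{\tilde\phi\}+O(\max|d\chi|).
\]
If $\chi$ varies slowly enough, then $\max\{\chi\tilde\phi\}<k/T$, contrary to Proposition~\ref{prop:order}. Hence $\Pb^+_X(k\alpha)\ge k/T$.
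\end{proof}

\subsection{Proof of Theorem \ref{thm:lagrangian}}
\begin{proof}
Let $\varrho$ be the rotation of $\R^2$ by a right angle. The map $(x,y)\mapsto(\varrho x,\varrho y)$ generates a symplectic action of $\Z_4$ on $\T^4$. It is free away from the set $F$ of the sixteen points fixed by $(x,y)\mapsto(-x,-y)$. Put
\[
M=(\T^4\setminus F)/\Z_4 .
\]
If $Q\in\T^2$ and $2Q\ne0$, then the four points $\varrho^jQ$ are distinct. So the fiber over $Q$ projects to an embedded Lagrangian torus $L(Q)\subset M$. Choose $Q=(q_1,q_2)$ with $1,q_1,q_2$ linearly independent over $\mathbb Q$, and let $L=L(Q)$.

Let $0\ne\alpha\in\Z^2=H^1(L;\Z)$. By the choice of $Q$, the line $Q-t\alpha$ misses $\frac12\Z^2$. Thus $L(Q-t\alpha)$ is a Lagrangian isotopy with flux $-t\alpha$, defined for all $t\in\R$. Hence $\df_L(\alpha)=\infty$.

Now let $\phi$ be admissible for $(L,k\alpha)$. Its lift to $\T^4\setminus F$ vanishes near $F$, so it extends by zero to $\T^4$. Near the fibers over $Q$, $\varrho Q$ and $-Q$ the lift is circle valued, with classes $k\alpha$, $k\varrho\alpha$ and $-k\alpha$. The points $\alpha,\varrho\alpha,-\alpha$ do not lie on an affine line. By Theorem~\ref{thm:three}, $\max\{\phi\}\ge ck$, where $c>0$ depends neither on $k$ nor on $\phi$. Therefore $k\cdot\bp_L(k\alpha)\le1/c$ for all $k\ge1$.
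\end{proof}

\subsection{Proof of Proposition \ref{prop:order} (Ordering the tori)}\label{sec:order}
We use two classical theorems.
\begin{itemize}
\item \emph{Gromov's foliation} (\cite{Gr}, \cite[Section 9.4]{MS}). Equip $S^2\times S^2$ with a product symplectic form whose factors have equal areas, and let $J$ be tame. Then the $J$-holomorphic spheres in the class $[S^2\times\mathrm{pt}]$ are embedded, and are the fibers of a smooth fibration.
\item \emph{Lagrangian intersections} (\cite{Ch,LS}). Two Lagrangians in $T^*\T^2$ which are both Hamiltonian isotopic to the zero section must intersect.
\end{itemize}

Let $\lambda_\D$ be the rotation invariant primitive of $\Omega$ which vanishes on radial vectors. For $t\in[0,T]$ put
\[
\lambda_t=\lambda-t\,\phi^*\lambda_\D,\qquad\omega_t=d\lambda_t .
\]
The forms $\omega_t$ are symplectic by \eqref{eq:volume}. Choose $R$ such that $\supp\phi$ lies in the box $\{|y_1|,|y_2|<R\}$. Choose $\rho_0>0$ such that the sets $U_i=\{|y-P_i|\le\rho_0\}$ are disjoint and $|\phi|=1$ near each of them. On $U_i$ the form $\phi^*\lambda_\D$ is closed and has class $v_i$. In particular, $\omega_t=\omega$ on $U_i$, and
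\begin{equation}\label{eq:liouville}
[\lambda_t|_{L_i}]=P_i(t)\in\R^2=H^1(\T^2;\R).
\end{equation}
Put $A_0=2R+1$. Choose first a small $\rho_1>0$ and then a large $\tau>0$, so that
\begin{equation}\label{eq:constants}
\frac{2A_0\rho_1}{\rho_0}<\rho_0-\rho_1,\qquad \frac{\pi\tau\rho_1^2}{4}>A_0 .
\end{equation}

\medskip\noindent\textbf{Step 1:} We construct a foliation.

The coordinates $z_k=\exp(2\pi(\tau y_k+ix_k))$ identify $T^*\T^2$ with $(\C^*)^2\subset\CP^1\times\CP^1$. The resulting complex structure $J_0$ is compatible with $\omega$, and the associated metric is $\tau|dy|^2+\tau^{-1}|dx|^2$. By Lemma~\ref{lem:cotamed} there is an almost complex structure $J$, tamed by all the $\omega_t$, which equals $J_0$ on each $U_i$ and outside the box. It extends to $\CP^1\times\CP^1$.

Choose an area form on $\CP^1$, of total area $A_0$, which equals $dy\wedge dx$ on $\{|y|\le R\}$. The product of two copies of it tames $J$, so we obtain Gromov's foliation in the class $[\CP^1\times\mathrm{pt}]$. The part of any leaf which lies in the box has $\omega$-area at most $A_0$.

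The spheres $\CP^1\times\{z_2\}$ with $|y_2|\ge R$, including $z_2=0,\infty$, are leaves. By positivity of intersections, each leaf meets each of the $J$-holomorphic spheres $\{0\}\times\CP^1$ and $\{\infty\}\times\CP^1$ once, transversally. Let
\[
\Pi\colon\CP^1\times\CP^1\to\CP^1
\]
be the projection along the leaves to $\{0\}\times\CP^1$. It has the following properties.
\begin{itemize}
\item $\Pi=z_2$ on $\{|y_2|\ge R\}$, and $\Pi$ maps $\{|y_2|<R\}$ to $\{|y_2|<R\}$. In particular, $\Pi$ maps $T^*\T^2$ to $\C^*$ and induces the same map on $H_1$ as $z_2$.
\item The pull-back by $\Pi$ of a nonnegative $2$-form is nonnegative on $J$-complex lines. This is because $\ker d\Pi$ is $J$-invariant, and $d\Pi$ preserves the complex orientation of the quotient.
\item A leaf meeting $T^*\T^2$ intersects it in a cylinder, whose core is homotopic in $T^*\T^2$ to the $x_1$-circle.
\end{itemize}

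\medskip\noindent\textbf{Step 2:} We show that if $i\prec_Tj$, then no leaf meets both $L_i$ and $L_j$.

Let $C$ be the cylinder of a leaf, and let $h_i=|y-P_i|$.

\begin{clm}\label{clm:circle}
Suppose that $C$ meets $L_i$, and let $\rho\in(\rho_1/2,\rho_1)$ be a regular value of $h_i|_C$. Then $C\cap\{h_i=\rho\}$ contains a circle $\Gamma_i$ which is noncontractible in $C$ and satisfies
\[
\Big|\int_{\Gamma_i}(y-P_i)\cdot dx\Big|\le\frac{A_0\rho_1}{\rho_0}.
\]
\end{clm}
\begin{proof}
On $U_i\setminus L_i$ consider the $1$-form
\[
\xi=\frac{(y-P_i)\cdot dx}{h_i}=-\tau\,dh_i\circ J .
\]
For a regular value $s\in(0,\rho_0)$ let $C_s=C\cap\{h_i\le s\}$, a compact surface. The second expression for $\xi$ shows that $\xi$ is positive along the oriented boundary of $C_s$. Since $h_i$ is a convex function of $y$, the form $d\xi$ is nonnegative on complex lines. So $l(s):=\int_{\partial C_s}\xi$ is nondecreasing in $s$. By Stokes' theorem $s\,l(s)=\int_{C_s}\omega\le A_0$. Letting $s\to\rho_0$ gives $l(\rho)\le A_0/\rho_0$. By the positivity of $\xi$, every component of $\partial C_\rho$ satisfies the required inequality.

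Let $C'$ be a component of $C_\rho$ which meets $L_i$. If all its boundary circles were contractible in $C$, then $C'$ would lie in a disc in $C$. It would then lift to a holomorphic curve in the universal cover $\C^2$ of $(T^*\T^2,J_0)$. The lift has a point over $P_i$, and its boundary is at distance at least $\rho\sqrt\tau$ from this point. By monotonicity and \eqref{eq:constants} its area is at least $\pi\tau\rho^2>A_0$, which is impossible.
\end{proof}

Suppose that $C$ meets both $L_i$ and $L_j$, and that $P_i(t)$ and $P_j(t)$ have the same first coordinate for some $t\in[0,T]$. Apply the claim to $i$ and to $j$, with a common regular value $\rho$. The circles $\Gamma_i$ and $\Gamma_j$ are disjoint, so they bound an annulus $C''\subset C$. Orient both as the $x_1$-circle. Then $\int_{\Gamma_i}\lambda_t$ differs from the first coordinate of $P_i(t)$ by at most $A_0\rho_1/\rho_0$, and likewise for $j$. Hence
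\[
\int_{C''}\omega_t\le\frac{2A_0\rho_1}{\rho_0}.
\]
On the other hand, $h_i=\rho$ on $\Gamma_i$ and $h_i>\rho_0$ on $\Gamma_j$. For each regular value $s\in(\rho,\rho_0)$ the curve $C''\cap\{h_i=s\}$ is therefore homologous to $\Gamma_i$, and the integral of $|dx_1|$ over it is at least $1$. On $U_i$ we have $|dh_i|=\tau^{-1/2}$ and $|dx_1|=\tau^{1/2}$, so $|dh_i\wedge dx_1|\le\omega$ on $C\cap U_i$. As $\omega_t$ is positive on all of $C''$, the coarea formula gives
\[
\int_{C''}\omega_t\ \ge\int_{C''\cap\{\rho<h_i<\rho_0\}}|dh_i\wedge dx_1|\ \ge\ \rho_0-\rho_1 .
\]
The two estimates contradict \eqref{eq:constants}.

\medskip\noindent\textbf{Step 3:} We assign a height to each torus.

The set $K_i=\Pi(L_i)$ is a compact connected subset of $\{|y_2|<R\}\subset\C^*$. It contains a loop which is noncontractible in $\C^*$. Let $m_i$ be the maximum of $y_2$ on $K_i$. We will show that $i\prec_Tj$ implies $m_i<m_j$, which excludes cycles.

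Let $i\prec_Tj$. By Step 2 the sets $K_i$ and $K_j$ are disjoint, so they are separated by a smooth embedded circle $\Gamma\subset\{|y_2|<R\}$. Neither set lies in a disc in $\C^*$, so $\Gamma$ separates $0$ from $\infty$. Suppose that $K_i$ is on the side of $0$. Then $K_i$ can be joined to $0$ in the complement of $K_j$. Since $K_j$ separates $0$ from $\infty$, the ray going from a highest point of $K_i$ to $\infty$ must meet $K_j$. Hence $m_i<m_j$.

It remains to exclude the other possibility. For the rest of the proof assume that
\[
P_j(t)-P_i(t)=(0,d),\qquad t\in[0,T],\quad d>0,
\]
and that $K_j$ is on the side of $0$, while $K_i$ is on the side of $\infty$.

\medskip\noindent\textbf{Step 4:} We inflate along the leaves over $\Gamma$.

Choose a compactly supported $1$-form $\nu$ on $\C^*$ such that $d\nu$ is the sum of two forms:
\begin{itemize}
\item a nonnegative form of integral $1$, supported in a thin collar of $\Gamma$ which lies in $\{|y_2|<R\}$ and misses $K_i\cup K_j$;
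\item a form of integral $-1$, supported in $\{y_2>R\}$, and bounded below by $-\frac1{2d}\,dy_2\wedge dx_2$.
\end{itemize}
Then $\Pi^*\nu$ is closed near $L_i\cup L_j$. Its class is $(0,1)$ on $L_i$ and $0$ on $L_j$. The forms $\omega_t+s\,\Pi^*d\nu$, for $0\le s\le d$, are symplectic. Indeed, they tame $J$ on $\{|y_2|\le R\}$, and they are sums of area forms of the two factors on $\{|y_2|\ge R\}$.

We now cut $\Pi^*\nu$ off for large $|y_1|$. The maps $z_2\mapsto\Pi(0,z_2)$ and $z_2\mapsto\Pi(\infty,z_2)$ are orientation preserving diffeomorphisms, equal to the identity on $\{|y_2|\ge R\}$. Let $\nu_-$ and $\nu_+$ be the pull-backs of $\nu$ under them, regarded as forms on $T^*\T^2$ in the variables $(x_2,y_2)$. Then
\begin{equation}\label{eq:positive}
dy_2\wedge dx_2+s\,d\nu_\pm\ \ge\ \tfrac12\,dy_2\wedge dx_2\qquad(0\le s\le d).
\end{equation}
Since $\Pi$ is smooth at $z_1=0$ and $z_1=\infty$, the difference $\Pi^*\nu-\nu_\pm$ and its first derivatives in the coordinates $(x,y)$ tend to zero uniformly as $y_1\to\pm\infty$.

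For a large $R'>R$ define a $1$-form $\hat\nu$ as follows. On $\{|y_1|\le R'\}$ it is $\Pi^*\nu$. On $\{R'\le\pm y_1\le R'+1\}$ it passes from $\Pi^*\nu$ to $\nu_\pm$, by means of a translate of a fixed cut-off function of $y_1$. On $\{\pm y_1\ge R'+1\}$ it is $\chi(y_1)\nu_\pm$, where $\chi$ is compactly supported, takes values in $[0,1]$, and equals $1$ for $|y_1|\le R'+2$. Then $\hat\nu$ has compact support.

The forms $\omega_t+s\,d\hat\nu$, for $0\le s\le d$, are symplectic. In the first region this was shown above. In the second region they are uniformly close to $\omega+s\,d\nu_\pm$ when $R'$ is large, and \eqref{eq:positive} applies. In the third region,
\[
\big(\omega+s\,d(\chi\nu_\pm)\big)^2=2\,dy_1\wedge dx_1\wedge(dy_2\wedge dx_2+s\chi\,d\nu_\pm)>0,
\]
again by \eqref{eq:positive}.

\medskip\noindent\textbf{Step 5:} We derive a contradiction.

Join $\lambda$ to $\lambda_t$ linearly, and continue along $\lambda_t+s\hat\nu$, $0\le s\le d$. After reparametrization this is a smooth path $\eta_u$, $0\le u\le1$, of primitives of symplectic forms, all equal to $\lambda$ outside one compact set. The restrictions of $\eta_u$ to $L_i$ and $L_j$ are closed. Denote their classes by $c_i(u),c_j(u)\in\R^2$. By \eqref{eq:liouville} and Step 4,
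\[
c_i(1)=P_i(t)+(0,d)=P_j(t)=c_j(1).
\]
Moser's argument gives a compactly supported isotopy $\Psi_u$, with $\Psi_0=\mathrm{id}$, such that $\Psi_u^*\lambda-\eta_u$ is exact. Translate $\Psi_u(L_i)$ by $-c_i(u)$ in the $y$-direction. The result is a path of exact Lagrangian tori in $(T^*\T^2,\lambda)$ which starts at the zero section, and such a path is induced by a Hamiltonian isotopy. The same holds for $j$.

At $u=1$ the two translations agree. We obtain two disjoint Lagrangians, both Hamiltonian isotopic to the zero section. This is impossible, and Proposition~\ref{prop:order} is proved. \qed

\end{document}
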